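\documentclass{elsart}
\usepackage{amsfonts,amsmath}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\mct}{\widetilde{\mathcal{M}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Bad}{\mathcal{B}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\drop}{drop}

\begin{document}

\begin{frontmatter}
\title{Sampling Eulerian orientations of planar graphs with small faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creed asked whether a bound on the size of the faces of a planar
Eulerian graph makes the face-reversal chain mix rapidly. We show that
it does not, and that no other local chain can take its place. There
are simple $4$-regular planar graphs with $f$ faces, each of size at
most six, on which every chain that preserves the uniform distribution
and reverses at most $c\sqrt f/\log f$ edges per step has mixing time
$\exp(\Omega(\sqrt f))$. The same holds for a family of subgraphs of
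the triangular lattice with holes of bounded size. If boundary
conditions are allowed, the face-reversal chain can be torpid even when
all bounded faces are triangles. In the other direction, we prove a
covariance inequality for solid regions of the square and triangular
lattices with arbitrary boundary conditions. It shows that the
tower-moves chain mixes in $O(f^{5/2}\log f)$ steps, and that the
face-reversal chain mixes in $O(f^{7/2}\log f)$ steps on regions of
diameter $O(\sqrt f)$. This covers alternating sign matrices.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An orientation of a graph is \emph{Eulerian} if in-degree equals
out-degree at every vertex. In a plane graph the simplest way to change
such an orientation is to reverse a face whose boundary is a directed
cycle. Doing so at randomly chosen faces gives the \emph{face-reversal}
chain. In this paper we study how long this chain takes to approach the
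uniform distribution, as a function of the number $f$ of bounded faces.

Eulerian orientations of any graph can be sampled in polynomial time by
the method of Mihail \& Winkler \cite{MW}, and Chen \& Liu \cite{CL}
have recently given an approximation scheme for the six-vertex model
throughout its disordered phase. Neither result says anything about
local chains that stay inside the set of Eulerian orientations. Rapid
mixing of the face-reversal chain is known for the square lattice
\cite{LRS,RT,GMP} and, by a theorem of Creed \cite{Creed}, for solid
subgraphs of the triangular lattice. Creed also found subgraphs with
one very large hole on which the chain is torpid, and asked whether some
bound $g(f)$ on the face size is enough for rapid mixing.

We answer this question negatively for every $g\geq 6$
(Theorem~\ref{thm:torpid}). The obstruction is not special to face
reversals. On our graphs it applies to every chain on the Eulerian
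orientations, reversible or not, that changes at most
$c\sqrt f/\log f$ edges at a time. We also give examples inside the
triangular lattice whose holes have bounded size. When a boundary
condition may be imposed, as in \cite{LRS}, even $g=3$ fails
(Theorem~\ref{thm:triangles}).

The closest earlier lower bounds concern other distributions. Miracle
et al.\ \cite{MRST} and Felsner \& Heldt \cite{FH} proved torpid mixing
for orientations of triangulations with prescribed out-degrees, which
are not balanced. Liu \cite{Liu} and Fahrbach \& Randall \cite{FR}
treated Eulerian orientations with weights from the ordered phases of
the six-vertex model. Our graphs are built from the kagome lattice. We
use the contour representation with which Koteck\'y, Salas \& Sokal
\cite{KSS} proved long-range order for $3$-colourings of its dual. As
in Greenberg \& Randall \cite{GR}, the bottleneck is defined
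topologically, so that only long contours have to be controlled.

Our second subject is the speed of the chain on the two lattices where
it is known to be polynomial. The proofs in \cite{LRS,GMP,Creed} add
\emph{tower moves} and show that the distance between two coupled
copies does not increase in expectation. With no contraction available,
they then wait for this distance to reach zero by fluctuation. This
gives $O(fD^2)$ steps, where $D=O(f^{3/2})$ bounds the diameter of the
state space. We know of no published bound for the tower-moves chain
better than $O(f^{7/2})$. We show that the expected distance between
the extreme states in fact decays exponentially, at rate
$\Omega(1/fD)$, under every boundary condition. Hence the tower-moves
chain mixes in $O(f^{5/2}\log f)$ steps (Theorem~\ref{thm:tower}). For
the face-reversal chain, the bound $O(f^6)$ of \cite{Creed} improves to
$O(f^{7/2}\log f)$ (Theorem~\ref{thm:face}). The proof exposes the
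orientation layer by layer, in the manner of the concentration argument
of Cohn, Elkies \& Propp \cite{CEP}. Each exposed layer acts as a new
boundary, and next to a boundary the coupling does contract.

These upper bounds fall short of the order $f^2\log f$ that one expects
on an $L\times L$ region. For lozenge tilings that order was proved by
Wilson \cite{Wilson} for tower moves. For single flips it is known up
to a factor $f^{o(1)}$ on domains without frozen regions
\cite{CMT,LT} and on the hexagon \cite{AT}. Those proofs rely on exact
identities for tilings for which we have no counterpart here.

The paper is arranged as follows. \S\ref{sec:bg} collects notation and
standard tools, and \S\ref{sec:mc} defines the two chains.
\S\ref{sec:mixing} proves the covariance inequality and the bound for
tower moves, which \S\ref{sec:comp} transfers to face reversals. The
lower bounds are proved in \S\ref{sec:torpid}.

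\section{Background}\label{sec:bg}

For a Markov chain with transition matrix $P$ and stationary
distribution $\pi$ on a finite set $\Omega$, the mixing time
$\tau(\epsilon)$ is the least $t$ such that
$\|P^t(X,\cdot)-\pi\|_{TV}\leq\epsilon$ for all $X$. In this paper
$\pi$ is always uniform, and $\Ex$ and $\Cov$ refer to $\pi$.

Our lower bounds use the following form of the conductance bound
\cite[Chapter~7]{LP}. It does not require reversibility.

\begin{thm}\label{thm:cond}
Let $S,\Bad\subset\Omega$ with $0<\pi(S)\leq1/2$. If every transition
from $S$ to its complement ends in $\Bad$, then
$\tau(1/4)\geq\pi(S)/(4\pi(\Bad))$.
\end{thm}

Our upper bounds use two correlation inequalities. ``Increasing''
always means non-decreasing.

\begin{thm}[\cite{FKG,Holley}]\label{thm:fkg}
Let $\mathcal L$ be a finite distributive lattice.
\begin{enumerate}
\item[(a)] Two increasing functions have non-negative covariance under
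the uniform distribution on $\mathcal L$.
\item[(b)] Let $A,B\subset\mathcal L$ be non-empty, with
$a\wedge b\in A$ and $a\vee b\in B$ for all $a\in A$, $b\in B$. Then
the average of an increasing function over $A$ is at most its average
over $B$.
\end{enumerate}
\end{thm}

An oriented edge of a plane graph is \emph{counter-clockwise} for the
face on its left and \emph{clockwise} for the face on its right.
Crossing it from left to right is an \emph{ascent}, and crossing it the
other way is a \emph{descent}. A vertex is balanced exactly when a small
circuit around it makes equally many ascents and descents. Thus the
Eulerian orientations of a connected plane graph correspond to
\emph{height functions}: integer functions on the faces, taken up to an
additive constant, which change by $\pm1$ across every edge.

In \S\S\ref{sec:mc}--\ref{sec:comp} we work in the square or the
triangular lattice, and $d\in\{4,3\}$ is the size of a face. A
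\emph{solid region} $G$ consists of a lattice cycle and everything
inside it. We write $U$ for its set of bounded faces and $f=|U|$. Each
vertex of $G$ keeps its other lattice edges as half-edges, and a
\emph{boundary condition} is an orientation of these half-edges. The
state space $\Omega$, assumed non-empty, consists of the orientations
of $G$ which balance every vertex.

If the half-edges are balanced among themselves at each vertex, then
$\Omega$ is the set of Eulerian orientations of $G$, as in
\cite{Creed}. The $n\times n$ square grid with the domain wall boundary
condition gives the alternating sign matrices of order $n$.

We describe states by potentials, following Felsner \cite{Felsner}. Fix
$X_0\in\Omega$. A \emph{potential} is an integer function $p$ on the
faces, zero outside $U$, such that
\begin{equation}\label{eq:pot}
p(x)-p(y)\in\{0,1\}
\end{equation}
whenever an edge of $G$ has $x$ on its left and $y$ on its right in
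$X_0$. Reversing the edges where this difference is $1$ gives a
bijection from potentials to $\Omega$, because the edges on which two
states differ form a circulation. We write $p_X$ for the potential of
$X$. The pointwise order makes $\Omega$ a distributive lattice. We can
\emph{raise} a face, that is, add $1$ to its potential, exactly when
all its edges are counter-clockwise. Doing so reverses the face.

If $X<Y$, then $Y$ can be reached from $X$ by raising one face at a
time. Indeed, start at a face where $p_Y-p_X$ is largest, and
repeatedly leave the current face through an edge which is clockwise in
$X$. By (\ref{eq:pot}), $p_Y-p_X$ stays maximal. The walk cannot close
up, since balance forbids a directed cut. So it stops at a face that
can be raised.

For $W\subset U$, a \emph{$W$-fibre} is a class of states having the
same potential outside $W$. Each fibre is a sublattice of $\Omega$. By
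the last paragraph, a function is increasing on a fibre if it never
decreases when a face of $W$ is raised. Finally, put
$$V(X)=\sum_{x\in U}p_X(x),\qquad D=\sum_{x\in U}\delta(x),$$
where $\delta(x)$ is the distance in the dual lattice from $x$ to the
complement of $U$. By (\ref{eq:pot}), $|V(X)-V(Y)|\leq D$ for all
states $X,Y$. A ball of radius $r$ contains $\Omega(r^2)$ faces, so
$D=O(f^{3/2})$.

\section{The Markov chains}\label{sec:mc}

\begin{defn}
An \emph{up-tower} of length $h$ in a state $X$ is a sequence
$T=(x_1,\ldots,x_h)$ of faces in $U$ such that $x_h$ has no clockwise
edge, and each $x_i$ with $i<h$ has exactly one, which it shares with
$x_{i+1}$. We say that $T$ \emph{starts} at $x_1$. \emph{Down-towers}
are defined by exchanging the two senses of rotation. The \emph{weight}
of a tower is $w(T)=1$ if $h=1$, and $w(T)=(d-2)/d$ otherwise.
\end{defn}

At most one tower starts at any face. Only consecutive faces of a tower
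are adjacent, since a common edge is clockwise for one of its two
faces. The faces of an up-tower $T$ can be raised in the order
$x_h,\ldots,x_1$. This produces a state $X+T$ in which
$(x_h,\ldots,x_1)$ is a down-tower. In this way pairs (state, up-tower)
are in bijection with pairs (state, down-tower).

The following lemma contains all the lattice geometry that we need. It
also holds with the two senses of rotation exchanged.

\begin{lem}\label{lem:geom}
Write $x\to y$ if $x$ has exactly one clockwise edge and shares it with
$y$. Let $x',x,y\in U$. Suppose that $d=4$ and $x\to y$, or that $d=3$
and $x'\to x\to y$. Then $y$ has at most one clockwise edge. Moreover,
every tower lies between two neighbouring parallel lattice lines.
\end{lem}
\begin{pf}
Let $d=4$, and let $v$ be an end of the edge between $x$ and $y$. The
circuit around $v$ descends into $x$ and then descends into $y$. Its
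other two steps are ascents, so it leaves $y$ through a
counter-clockwise edge. This holds for both choices of $v$. Hence only
the edge of $y$ opposite to $x$ can be clockwise.

Let $d=3$, and let $v$ be the vertex common to $x',x,y$. The circuit
around $v$ descends into $x'$, $x$ and $y$ in turn, so its other three
steps are ascents. Hence only the edge of $y$ opposite to $v$ can be
clockwise.

In both cases a tower can only continue along its strip.
\end{pf}

The \emph{tower-moves} chain of \cite{LRS,Creed} can be written as
follows.

{\bf One step of the chain $\mct$}
\begin{enumerate}
\item Choose $x\in U$, a sign $\sigma\in\{+,-\}$ and $u\in[0,1]$,
uniformly and independently.
\item If $\sigma=+$, an up-tower $T$ of length $h$ starts at $x$, and
$u\leq w(T)/h$, then raise the faces of $T$.
\item If $\sigma=-$, a down-tower $T$ of length $h$ starts at $x$, and
$u\leq w(T)/h$, then lower the faces of $T$.
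\item In all other cases do nothing.
\end{enumerate}

The face-reversal chain $\mc$ is the same chain with only towers of
length $1$ allowed. It makes sense on any plane graph. Both chains are
symmetric and irreducible, and hold with probability at least $1/2$.

\begin{lem}\label{lem:mono}
In both chains, the update defined by any $(x,\sigma,u)$ preserves the
order on $\Omega$.
\end{lem}
\begin{pf}
By symmetry we may take $\sigma=+$. It suffices to compare a state $X$
with the state $Y$ obtained by raising one face $z$. There is nothing
to prove unless $X$ moves, say along $T$.

If $z\notin T$, then $z$ is not adjacent to $T$, because every edge of
$z$ is clockwise for the face beyond it. So $Y$ moves along $T$ as
well. If $z\in T$, then $z$ is the last face of $T$. For $T=(z)$, the
state $X$ moves to $Y$, and $Y$ does not move down. Otherwise $T-z$ is
an up-tower of $Y$ with a larger acceptance threshold, and both states
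move to $X+T$.
\end{pf}

\section{Rapid mixing of $\mct$ on solid regions}\label{sec:mixing}

We state the result of this section first and prove it after two
lemmas.

\begin{thm}\label{thm:tower}
For every solid region of the square or triangular lattice and every
boundary condition,
$$\tau_{\mct}(\epsilon)\leq\lceil d\,fD\log(D/\epsilon)\rceil
  \in O\big(f^{5/2}\log(f/\epsilon)\big).$$
\end{thm}

For $W\subset U$, let $\Psi_W(X)$ be the total weight of the
down-towers of $X$ contained in $W$, minus the total weight of its
up-towers contained in $W$. The bijection of \S\ref{sec:mc} shows that
$\Psi_W$ has mean zero on every $W$-fibre. It also shows that, for any
function $F$,
\begin{equation}\label{eq:parts}
\Ex[F\Psi_W]=\sum_X\pi(X)\sum_{T\subset W}w(T)\big(F(X+T)-F(X)\big),
\end{equation}
where $T$ runs over up-towers of $X$.

The next lemma is the path-coupling calculation of \cite{LRS,Creed},
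carried out for an arbitrary set $W$ and with the gain at the boundary
retained.

\begin{lem}\label{lem:psi}
Let $Y$ be obtained from $X$ by raising $z\in W$. If $b$ of the $d$
neighbours of $z$ lie outside $W$, then
$\Psi_W(Y)-\Psi_W(X)\geq 2b/d$.
\end{lem}
\begin{pf}
All towers in this proof lie in $W$. We compare the towers of $X$ and
$Y$ that start at the same face. The up-tower $(z)$ of $X$ and the
down-tower $(z)$ of $Y$ contribute $2$ to the difference. A negative
contribution can come only from an up-tower of $Y$ or a down-tower of
$X$, and neither can contain $z$. If such a tower contains no neighbour
of $z$, it is present in both states and cancels. Otherwise we charge
the loss to the first neighbour $y$ of $z$ along it. It is enough to
show that each $y\in W$ is charged at most $2/d$.

Let $y$ have $c$ clockwise edges in $X$. Then $c\geq1$, and $y$ has
$c-1$ clockwise edges in $Y$. Up-towers can be charged to $y$ only if
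$c\in\{1,2\}$, and down-towers only if $c\in\{d-1,d\}$. The faces
preceding $y$ in a charged tower are oriented in the same way in $X$
and $Y$.

{\bf Case $c=1$ or $c=d$:} By symmetry take $c=1$. An up-tower of $Y$
charged to $y$ ends at $y$, and appending $z$ gives an up-tower of $X$.
The two weights are equal unless the first tower is $(y)$. In that case
the loss is $1-(d-2)/d=2/d$.

{\bf Case $d=4$ and $c\in\{2,3\}$:} By symmetry take $c=2$. By
Lemma~\ref{lem:geom}, applied in $X$, no face precedes $y$ in a charged
tower. So at most one tower is charged. It does not end at $y$, so its
weight is $1/2=2/d$.

{\bf Case $d=3$ and $c=2$:} No charged tower ends at $y$, so each has
weight $1/3$. We show that there are at most two. By
Lemma~\ref{lem:geom}, at most one face precedes $y$ in a charged
up-tower. That face must be the face $x$ beyond the unique
counter-clockwise edge of $y$ in $X$. So at most two up-towers are
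charged, one starting at $y$ and one at $x$. If the second occurs, then
$x$ has two counter-clockwise edges. A down-tower of $X$ through $y$
would have to continue to $x$, so in this event none exists. The same
statements hold with up and down exchanged. Hence the total charge is
at most $2/3$.
\end{pf}

\begin{lem}\label{lem:cov}
Every increasing function $F$ on $\Omega$ satisfies
$$\Cov(F,V)\leq\frac{dD}{2}\,\Ex[F\Psi_U].$$
\end{lem}
\begin{pf}
For $j\geq0$ let $U_j=\{x\in U:\delta(x)>j\}$, so that $U_0=U$ and
$\sum_j|U_j|=D$. Let $V_j(X)$ be the average of $V$ over the
$U_j$-fibre of $X$, and let $\Cov_j$ denote covariance on that fibre.
We have $V_0=\Ex V$, and $V_j=V$ for large $j$. Therefore
\begin{equation}\label{eq:mart}
\Cov(F,V)=\sum_j\Ex\big[F(V_{j+1}-V_j)\big]
         =\sum_j\Ex\big[\Cov_j(F,V_{j+1})\big].
\end{equation}

We claim that $\frac d2|U_j|\Psi_{U_j}-V_{j+1}$ is increasing on each
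$U_j$-fibre. Let $Y$ be obtained from $X$ by raising $z\in U_j$. If
$z\in U_{j+1}$, then $V_{j+1}$ is unchanged, and $\Psi_{U_j}$ does not
decrease by Lemma~\ref{lem:psi}.

If $z\notin U_{j+1}$, then $z$ has a neighbour outside $U_j$, so
$\Psi_{U_j}$ grows by at least $2/d$. We must show that $V_{j+1}$ grows
by at most $|U_j|$. Let $A$ be the set of potentials in the
$U_{j+1}$-fibre of $Y$. Let $B$ be the set of functions $p+1$, where
$p$ is a potential in the $U_{j+1}$-fibre of $X$ and $1$ is added on
every face, including the outer one. The constraints (\ref{eq:pot}) are
preserved by adding a constant and by taking maxima and minima. Since
$p_Y\leq p_X+1$, the sets $A$ and $B$ satisfy the hypothesis of
Theorem~\ref{thm:fkg}(b). So the mean potential of each face of
$U_{j+1}$ grows by at most $1$, and
$$V_{j+1}(Y)-V_{j+1}(X)\leq1+|U_{j+1}|\leq|U_j|.$$
This proves the claim.

We now apply Theorem~\ref{thm:fkg}(a) on each $U_j$-fibre. Since
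$\Psi_{U_j}$ has mean zero there,
$$\Ex\big[\Cov_j(F,V_{j+1})\big]\leq\frac d2|U_j|\,\Ex[F\Psi_{U_j}]
  \leq\frac d2|U_j|\,\Ex[F\Psi_U].$$
The last step holds because every term of (\ref{eq:parts}) is
non-negative. Summing over $j$ and using (\ref{eq:mart}) gives the
lemma.
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm:tower}.}
Let $P$ be the transition matrix of $\mct$. A tower of length $h$
changes $V$ by $\pm h$ and is used with probability $w(T)/(2fh)$. Hence
$PV=V-\Psi_U/(2f)$. For increasing $F$, the symmetry of $P$ and
Lemma~\ref{lem:cov} give
$$\Cov(PF,V)=\Cov(F,V)-\frac{\Ex[F\Psi_U]}{2f}
  \leq\Big(1-\frac1{dfD}\Big)\Cov(F,V).$$
By Lemma~\ref{lem:mono}, $PF$ is again increasing, so this inequality
can be iterated. Apply it to
$F=|\Omega|(\mathbf 1_{X_{\max}}-\mathbf 1_{X_{\min}})$, where
$X_{\max}$ and $X_{\min}$ are the extreme states. We obtain
$$P^tV(X_{\max})-P^tV(X_{\min})\leq D\,e^{-t/(dfD)}.$$

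Run the chain from all states with the same random choices. Every copy
stays between the two extreme copies, and their values of $V$ differ by
at least $1$ until they meet. So the probability that the copies have
not all met by time $t$ is at most $De^{-t/(dfD)}$. This probability
bounds the variation distance from $\pi$.
\end{pf*}

\section{Comparison of $\mc$ and $\mct$}\label{sec:comp}

Comparing the chains through their spectral gaps, as in
\cite{RT,Creed}, costs a factor $\log|\Omega|$, which can be of order
$f$. We avoid this by making the comparison inside
Lemma~\ref{lem:cov}. Let $\ell$ be the greatest length of a tower in
any state.

\begin{thm}\label{thm:face}
For every solid region of the square or triangular lattice and every
boundary condition,
$$\tau_{\mc}(\epsilon)\leq\lceil2d\,\ell^2fD\log(D/\epsilon)\rceil.$$
This is $O(f^{7/2}\log(f/\epsilon))$ if the region has diameter
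$O(\sqrt f)$. The same bound holds for the Eulerian orientations of any
Eulerian solid subgraph of the triangular lattice.
\end{thm}
\begin{pf}
Define $\Psi^0$ like $\Psi_U$, using only towers of length $1$. The
transition matrix of $\mc$ sends $V$ to $V-\Psi^0/(2f)$.

Let $F$ be increasing. In (\ref{eq:parts}), split each difference
$F(X+T)-F(X)$ into the increments from raising the faces of $T$ one at
a time. Consider one increment, in which a face $z$ is raised in a
given state. A tower move that uses it is determined by its sequence of
faces. By Lemma~\ref{lem:geom}, the number of possible sequences of
length $h\geq2$ through $z$ is at most $4h$ when $d=4$, and at most
$6h$ when $d=3$. In both cases their total weight is at most $2h$. All
increments are non-negative, so
$$\Ex[F\Psi_U]\leq\Big(1+\sum_{h=2}^{\ell}2h\Big)\Ex[F\Psi^0]
  \leq2\ell^2\,\Ex[F\Psi^0].$$
Thus $\Cov(F,V)\leq d\ell^2D\,\Ex[F\Psi^0]$, and the proof of
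Theorem~\ref{thm:tower} applies with the rate divided by $2\ell^2$.

Towers are straight, so $\ell$ is at most a constant times the diameter
of the region. For Eulerian solid subgraphs of the triangular lattice,
the bound $\ell=O(\sqrt f)$ is proved in \cite[\S5]{Creed}.
\end{pf}

For alternating sign matrices of order $n$, the two theorems give
$O(n^5\log n)$ steps of $\mct$ and $O(n^7\log n)$ steps of $\mc$.

\section{Graphs with small faces}\label{sec:torpid}

Call a Markov chain on the Eulerian orientations of a graph
\emph{$k$-local} if it preserves the uniform distribution and each step
reverses at most $k$ edges. These edges need not be close to one
another. The chain $\mc$ is $g$-local when the bounded faces have size
at most $g$.

\begin{thm}\label{thm:torpid}
There are constants $c_0>0$ and $g_0$, and infinite families of
connected plane Eulerian graphs of each of the following two kinds:
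\begin{enumerate}
\item[(i)] simple $4$-regular graphs in which every face, including the
outer face, has at most $6$ edges;
\item[(ii)] subgraphs of the triangular lattice in which every bounded
face has at most $g_0$ edges.
\end{enumerate}
On a member of either family with $f$ bounded faces, every $k$-local
chain with $k\leq c_0\sqrt f/\log f$ has
$\tau(1/4)\geq\exp(c_0\sqrt f)$. In particular this holds for $\mc$.
\end{thm}

The idea is that the height function is almost flat on a large piece of
the kagome lattice. The difference in level between such a piece and
another part of the graph can be non-zero, but local moves can change
it only by passing through very unlikely states. We prove a general
criterion and then give the two constructions.

Let $G$ be a connected plane graph with all degrees $2$ or $4$, and
colour its faces properly in black and white. Each vertex of degree $4$
joins two black faces and two white faces. So these vertices are the
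edges of a plane graph $\Gamma$ on the black faces, and also of its
dual $H$ on the white faces. We identify each edge of $\Gamma$ with the
dual edge of $H$. Let $N$ be the number of vertices of $\Gamma$.

Take the height function of an Eulerian orientation to be even on white
faces, and halve it. This gives an integer function $\phi$ on the
vertices of $H$, defined up to a constant. It is \emph{admissible}:
around each black face it takes one value or two consecutive values.
Given an admissible $\phi$, a black face has two possible heights in
the first case and one in the second. Hence
\begin{equation}\label{eq:weight}
\pi(\phi)\propto2^{-|\phi|},
\end{equation}
where $|\phi|$ is the number of black faces around which $\phi$ is not
constant.

The \emph{support} of a function on the vertices of $H$ is the set of
edges along which it changes. For admissible $\phi$, the support is a
subgraph of $\Gamma$ with $|\phi|$ vertices, all of even degree. We
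call its components \emph{walls}. Given a set of walls, keep the
increments of $\phi$ on those walls and set all other increments to
zero. The increments still sum to zero around every black face, so they
define an admissible function $\psi$. We call $\psi$ a \emph{part} of
$\phi$. The function $\phi-\psi$ is also admissible, and
$|\phi|=|\psi|+|\phi-\psi|$. For fixed $\psi$ the map
$\phi\mapsto\phi-\psi$ is injective, so (\ref{eq:weight}) gives
\begin{equation}\label{eq:peierls}
\pi(\psi\text{ is a part of }\phi)\leq2^{-|\psi|}.
\end{equation}

A \emph{net of order $n$} is a list of $n$ connected subgraphs of $H$,
any two of which share a vertex but no edge. For example, in an
$n\times n$ grid we may take the union of row $i$ and column $i$ for
each $i$. A single vertex listed $n$ times is also a net. We assume
that there are integers $n,s,m$ and a set $Z$ of vertices of $\Gamma$
with the following properties.
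\begin{enumerate}
\item[(H1)] The degrees of the vertices in $Z$ sum to at most $s$, and
all other vertices of $\Gamma$ have degree at most $3$. Each component
of $\Gamma-Z$ is a subgraph of a cubic plane graph, possibly infinite,
whose faces have size at most $6$.
\item[(H2)] $H$ contains nets $(A_i)$ and $(B_i)$ of order $n$. They
lie on opposite sides of a cycle $R$ of $\Gamma$ whose vertices all
belong to $Z$.
\item[(H3)] For $m$ values of $i$ there is a path in $H$ from $A_i$ to
$B_i$, and these $m$ paths are edge-disjoint.
\end{enumerate}

Let $\KK_j$ be the set of admissible functions with at most $j$ walls
that avoid $Z$, and put $\theta=0.505$.

\begin{lem}\label{lem:count}
There is an absolute constant $C$ such that, under (H1),
$$\sum_{\psi\in\KK_j}\theta^{|\psi|}\leq C^s(CN)^j.$$
\end{lem}
\begin{pf}
In a cubic plane graph, a self-avoiding path turns left or right at
each step. If the faces have size at most $6$, it cannot turn the same
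way five times in succession. So the number of such paths with $t$
vertices and a given starting point is $O(30^{t/5})$. Since
$\theta\cdot30^{1/5}<1$, the sum of $\theta^t$ over all these paths is
at most an absolute constant $\Lambda$.

A wall has degree $2$ at each of its vertices outside $Z$. So, once $Z$
is deleted, the support of $\psi\in\KK_j$ consists of at most $j$
cycles and some paths, all vertex-disjoint. Each path starts at the end
of an edge leaving $Z$. Along a path or cycle, one increment of $\psi$
determines all the others. Thus $\psi$ is specified by its increments
on the at most $s$ edges meeting $Z$, at most one path for each of
these edges, and at most $j$ cycles with a sign each. The sum is
therefore at most $3^s(1+\Lambda)^s(1+2N\Lambda)^j$.
\end{pf}

\begin{lem}\label{lem:criterion}
There is an absolute constant $c\in(0,1/4)$ such that the following
holds for all large $n$. Assume (H1)--(H3) with $s\leq cn$, and let
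$1\leq k<m/3$ satisfy $k\log N\leq cn$. Then every $k$-local chain has
$\tau(1/4)\geq e^{cn}$.
\end{lem}
\begin{pf}
Let $\psi$ be a function whose support has fewer than $n$ edges. Then
$\psi$ is constant on some $A_i$. Any two of the $A_i$ meet, so this
constant does not depend on the choice of $i$. The same is true for the
$B_i$. Let $\drop(\psi)$ be the first constant minus the second. We use
two properties of this quantity.
\begin{enumerate}
\item[(a)] It is additive over any family of functions whose supports
have fewer than $n$ edges in total. Indeed, some $A_i$ and some
$B_{i'}$ avoid all the supports.
\item[(b)] It is zero if the support has fewer than $m/3$ edges.
Indeed, for some $i$ the support avoids $A_i$, $B_i$ and the path that
joins them.
\end{enumerate}

Call an orientation \emph{bad} if its function $\phi$ has a part
$\psi\in\KK_k$ with $|\psi|\geq n/8$, and \emph{good} otherwise. Let
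$\Bad$ be the set of bad orientations. By (\ref{eq:peierls}) and
Lemma~\ref{lem:count},
\begin{equation}\label{eq:bad}
\pi(\Bad)\leq(2\theta)^{-n/8}\,C^s(CN)^k.
\end{equation}
In a good orientation, any set of at most $k$ walls has fewer than
$n/8+s/2\leq n/4$ edges. In particular the part formed by a single wall
has a drop. Let $\Phi$ be the sum of these drops over all walls.

{\bf A step between good orientations preserves $\Phi$.} Suppose the
step changes $\phi$ to $\phi'$. Every edge of $G$ lies on exactly one
black face, so the set $Q$ of black faces with a reversed edge has at
most $k$ elements. The increment of $\phi$ at a vertex of $G$ can be
read from the two edges of either black face at that vertex. This has
two consequences. First, the walls that avoid $Q$ are the same in
$\phi$ and $\phi'$, and carry the same increments. Second, an increment
changes only at a vertex that meets at least two reversed edges, so the
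support of $\phi'-\phi$ has at most $k$ edges.

Let $\psi$ and $\psi'$ be the parts of $\phi$ and $\phi'$ formed by the
walls that meet $Q$. Each has at most $k$ walls, and hence fewer than
$n/4$ edges. Also $\psi'-\psi=\phi'-\phi$. By (a) and (b),
$$\Phi(\phi')-\Phi(\phi)=\drop(\psi')-\drop(\psi)
  =\drop(\phi'-\phi)=0.$$

{\bf Non-zero values of $\Phi$ are not too rare.} Let $\phi_Z$ be the
part of $\phi$ formed by the walls that meet $Z$. Erasing this part
shows that $\pi(\phi_Z=\psi)\leq2^{-|\psi|}\pi(\phi_Z=0)$. Summing over
$\psi\in\KK_0$ and using Lemma~\ref{lem:count} gives
$\pi(\phi_Z=0)\geq C^{-s}$.

Let $\mathcal E$ be the event that the orientation is bad, or is good
with $\Phi\neq0$. Let $\rho$ be the indicator function of one side of
$R$, so that $\drop(\rho)=\pm1$. Suppose that $\phi_Z=0$ and
$\phi\notin\mathcal E$. Then $\phi+\rho$ is admissible, and its walls
are $R$ and the walls of $\phi$. So $\phi+\rho\in\mathcal E$, and
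$\pi(\phi+\rho)\geq2^{-s}\pi(\phi)$. It follows that
\begin{equation}\label{eq:E}
C^{-s}\leq\pi(\phi_Z=0)\leq(1+2^s)\,\pi(\mathcal E).
\end{equation}

{\bf The bottleneck.} Since $2\theta>1$, (\ref{eq:bad}) and
(\ref{eq:E}) give $\pi(\Bad)\leq e^{-2cn}\pi(\mathcal E)$ when $c$ is
small enough and $n$ is large. Let $S$ be the set of good orientations
with $\Phi>0$. Reversing every edge preserves goodness and negates
$\Phi$. So $\pi(S)=(\pi(\mathcal E)-\pi(\Bad))/2$, which lies between
$\pi(\mathcal E)/4$ and $1/2$. Every transition out of $S$ ends in
$\Bad$. Theorem~\ref{thm:cond} now gives
$\tau(1/4)\geq e^{2cn}/16\geq e^{cn}$.
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm:torpid}.}
In each construction we check (H1)--(H3) with $s\leq cn$,
$m=\Omega(n)$, and with $f$ and $N$ of order $n^2$. The theorem then
follows from Lemma~\ref{lem:criterion}.

{\bf (i)} Divide each face of a tetrahedron into $(3n)^2$ equal
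triangles. The resulting triangulation has degrees $3$ and $6$. Put
$r=\lfloor cn/12\rfloor$, and delete the vertices at distance less than
$r$ from one corner. This leaves a hole bounded by a cycle of length
$3r$, whose vertices now have degree $4$ or $5$. Take a mirror copy of
this graph, and join corresponding vertices of the two cycles by edges.
The result is a simple plane graph $H$ with all degrees between $3$ and
$6$. Its faces are triangles, apart from a ring of $3r$ quadrilaterals.

Let $G$ be the medial graph of $H$. It is simple and $4$-regular. Its
white and black faces correspond to the vertices and faces of $H$, so
they all have size at most $6$. Take $Z$ to be the set of
quadrilaterals and $R$ the cycle they form in $\Gamma$. Then (H1) holds
with $s=12r$, because each component of $\Gamma-Z$ lies in the dual of
the subdivided tetrahedron.

On one face of the tetrahedron, use lattice coordinates $(i,j)$ with
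$i,j\geq0$ and $i+j\leq3n$, and with the deleted corner at the origin.
For $0\leq i<n$, let $A_i$ be the union of the paths
$$\{(i,j):r\leq j\leq2n\}\quad\text{and}\quad
  \{(i',n+i):0\leq i'\leq n\}.$$
Let $B_i$ be the mirror copy of $A_i$. These are two nets, and they
satisfy (H2). For $i<r$, follow column $i$ from $(i,r)$ to $(i,r-i)$,
cross to the other copy, and follow the mirror path. This gives (H3)
with $m=r$.

{\bf (ii)} Represent the triangular lattice as $\mathbb Z^2$ with edge
directions $(1,0)$, $(0,1)$ and $(1,-1)$. Let $\Delta(v,t)$ be the
boundary of the triangle with corners $v$, $v+(t,0)$ and $v+(0,t)$. Fix
a large multiple $M$ of $4$, and let $L=qM$ for a large integer $q$.
The \emph{small triangles} are
$$\Delta((i,j),1)\ \text{ for } i+j\leq L-2,\qquad
  \Delta((i,j),-1)\ \text{ for } i+j\leq L,$$
where $i,j\geq0$ are even. They form a triangular piece of the kagome
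lattice. This piece is invariant under the rotation
$(i,j)\mapsto(j,L-1-i-j)$, and the vertices $(i,-1)$ on its lower side
have degree $2$. The \emph{large triangles} are
$$\Delta((aM,-1-M),M)\ \text{ for }0\leq a\leq q,\qquad
  \Delta((-1-M,-1-M),M+1),$$
together with their images under the rotation and its square. They form
a ring of $3(q+2)$ triangles, in which consecutive members share a
corner. All but the three of side $M+1$ also touch the kagome piece,
each at one of its vertices of degree $2$.

Let $G$ be the union of the small and large triangles, which are its
black faces. All degrees are $2$ or $4$. The bounded white faces are
hexagons, gaps of size $7M/2$ along the sides, and three gaps of size
$3M+2$ at the corners. So we can take $g_0=4M$.

Let $Z$ be the set of large triangles and $R$ their ring. Then
$\Gamma-Z$ is a subgraph of the hexagonal lattice, and (H1) holds with
$s=9(q+2)$. Put $n=L/4$. We have $s\leq cn$ once $M$ is large enough.
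The hexagons centred at $(2i+1,2j+1)$ with $0\leq i,j<n$ contain an
$n\times n$ grid in $H$. Let $A_i$ be the union of its row $i$ and
column $i$, and let every $B_i$ be the outer face. Then (H2) holds. For
$0\leq a<q/2$, the gap between the large triangles with indices $a$ and
$a+1$ is adjacent in $H$ to the outer face and to the lowest hexagon of
column $aM/2$. These paths of length two give (H3) with
$m\geq q/2=2n/M$.
\end{pf*}

We end by showing that Theorem~\ref{thm:face} does not extend from the
triangular lattice to other triangulations. For a general plane graph,
a boundary condition prescribes the difference between in-degree and
out-degree at each vertex on the outer face. All other vertices must be
balanced.

\begin{thm}\label{thm:triangles}
There are plane graphs of maximum degree $10$, all of whose $f$ bounded
faces are triangles, and boundary conditions for which
$\tau_{\mc}(1/4)\geq\exp(\Omega(\sqrt f))$.
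\end{thm}
\begin{pf}
Let $n$ be even. Take the vertex set $\{0,\ldots,n\}^2$, with all arcs
in the directions $(1,0)$, $(0,1)$ and $(1,1)$. Perform the following
operation three times: for each arc $uv$ on the outer face, add a new
vertex $x$ outside it, with arcs $ux$ and $xv$. The number of directed
routes along an original boundary arc becomes $2$, then $1+2^2=5$, then
$1+5^2=26$. The resulting orientation is acyclic, and it is balanced at
every inner vertex. The graph has maximum degree $10$ and
$f=\Theta(n^2)$.

Choose the boundary condition obtained by reversing one directed path
from $(0,0)$ to $(n,n)$. Since the original orientation is acyclic, the
states correspond exactly to such paths. There are at least $26^{2n}$
of them. A path through the centre $(n/2,n/2)$ follows at most $n$
original boundary arcs, directly or by a detour. The original graph has
at most $9^n$ paths from $(0,0)$ to $(n,n)$. So the set $\Bad$ of paths
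through the centre has $\pi(\Bad)\leq(9/26)^n$.

Let $S$ be the set of paths that pass strictly above the centre. By
symmetry, $\pi(S)=(1-\pi(\Bad))/2$. A step of $\mc$ moves the path
across a single face, so every transition out of $S$ ends in $\Bad$.
Theorem~\ref{thm:cond} completes the proof.
\end{pf}

\section{Conclusions}

Small faces do not make the Eulerian orientations of a planar graph
easy to sample by local moves. Faces of size at most six already defeat
every local chain. With boundary conditions, triangles defeat the
face-reversal chain. Without boundary conditions, Creed's question
remains open only for the bounds $g=3,4,5$. The case $g=3$ asks whether
the chain mixes rapidly on every Eulerian triangulation.

On the square and triangular lattices we have shown that the tower-moves
chain mixes in $O(f^{5/2}\log f)$ steps under any boundary condition.
This is a factor $\sqrt f$ above the expected order, and our bound for
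face reversals loses a further factor $\ell^2$. The first loss occurs
in Lemma~\ref{lem:cov}, where we allow one raised face to lift the
entire interior of the region. Suppose that on an $L\times L$ region
this effect on $V_{j+1}$ could be bounded by $O(L)$ in place of
$O(L^2)$. The same proof would then give $O(f^2\log f)$ steps for the
tower-moves chain.

\end{document}
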